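\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\G{\mathbb{G}}\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}\def\Bc{\mathcal{B}}\def\Fc{\mathcal{F}}\def\Gc{\mathcal{G}}
\def\Ic{\mathcal{I}}\def\Mc{\mathcal{M}}\def\Pc{\mathcal{P}}\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}\def\Uc{\mathcal{U}}\def\Wc{\mathcal{W}}
\def\Nb{\mathbf{N}}\def\Hb{\mathbf{H}}\def\eps{\varepsilon}

\begin{document}

\title{Stochastic control under progressive enlargement of filtrations\\ with infinite default activity}
\author{Claude}
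\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic control when a reference filtration is enlarged by countably many marked random times, which may be dense in the time interval. Pham's decomposition proceeds from one random time to the next, and has no meaning in this situation. Under a density hypothesis with respect to a Poisson measure of $\sigma$-finite intensity, we prove that the value is nevertheless the unique solution to a system of jump-free control problems in the reference filtration, indexed by finite default histories. This system reduces to Pham's when the number of defaults is bounded. It requires the influence of the small defaults to be summable, a condition which we show to be sharp and which amounts to finite variation for Lipschitz jump-diffusions. For jump-diffusions with an arbitrary square-integrable L\'evy measure, the value is the infimum of the smooth supersolutions of the analogous equation, and is its unique smooth solution when the problem is concave with smooth gains. An application to indifference pricing leads to a system of BSDEs driven by Brownian motion alone.
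\end{abstract}

\noindent{\bf MSC Classification (2020):} 93E20, 60G55, 60H30, 91G40.

\section{Introduction}

Jumps enter a stochastic control problem in two ways: they move the state, and they bring information. The usual treatment works in a filtration containing the jumps. It leads to integro-differential Bellman equations or to backward stochastic differential equations (BSDEs) with jumps; see \cite{MDST,LM} for random coefficients. Credit risk suggests another point of view. One separates a default-free filtration $\F$ from its progressive enlargement $\G$ by the defaults \cite{Jeu}, and describes their dependence by a conditional density \cite{EJJ10,EJJ17}.

Following the single-default study \cite{JP}, Pham \cite[Theorem 4.1]{Pham} showed that a $\G$-control problem with $n$ marked defaults having a conditional density splits into $n+1$ families of $\F$-control problems. The method was developed for exponential utility in \cite{JKP}, for BSDEs in \cite{KL}, and for controller-stopper problems in \cite{BZ}. These works all bound the number of defaults. Their common device, conditioning on the next jump, is classical for piecewise deterministic processes \cite{Dav}, and it also handles an unbounded sequence of isolated jumps, as in \cite{CFJ}. It breaks down for infinite activity, for instance when losses follow a gamma process. There is then no next default, and the survival densities that weight Pham's subproblems vanish identically.

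Our aim is to show that an exact decomposition survives. Write $h$ for a finite history of default times and marks, and $\eta$ for a possibly infinite measure on the marks. For a controlled state process, the system that we obtain reads
\begin{align}
V_t(x,h)=\esssup_{u\ \F\text{-predictable}}\E\Big[&\int_t^T f_s(X_s,u_s,h)\gamma_s(h)\,ds+G(X_T,h)\gamma_T(h)\label{intro}\\
&+\int_t^T\!\!\int_E\big\{V_s\big(X_s+c_s(X_s,u_s,e),h+\delta_{s,e}\big)-V_s(X_s,h)\big\}\eta(de)\,ds\,\Big|\,\Fc_t\Big].\nonumber
\end{align}
Here $X$ starts from $x$ at time $t$ and has no jumps, $c$ is the jump size, and $\gamma$ is the density with respect to a Poisson law. When $\eta$ is infinite, the two terms in braces cannot be integrated separately, and the finite histories form a null set. Theorem \ref{main} states that the system nevertheless determines the value uniquely. The gains may be path-dependent and only measurable in the control, and no immersion property is assumed. The one quantitative hypothesis is that a default with mark $e$ has an influence of order $\ell(e)$, with $\ell$ integrable. Proposition \ref{sharp} shows that this integrability cannot be relaxed.

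For jumps of infinite variation the integral in \eqref{intro} must be compensated. Theorem \ref{levy} treats Lipschitz jump-diffusions with $\F$-random coefficients, driven by an independent Poisson measure with any square-integrable L\'evy measure. It characterizes the value through smooth supersolutions, and as the unique smooth solution in the concave case. We do not prove that a merely Lipschitz value satisfies the compensated equation pointwise; this question remains open.

Several ingredients are borrowed. Lemma \ref{finite} is the reduction of \cite{Dav,Pham}, carried out with the selection theorems of \cite{BS}. Differences of consecutive values appear, for finitely many jumps, in the generators of \cite{KL}. The description of a value by smooth supersolutions goes back to Fleming and Vermes \cite{FV}, and we use Krylov's shaking of the coefficients \cite{Kry}, applied to Markovian jump-diffusions in \cite{Ser}. To our knowledge, the reduction of an infinite-activity problem to jump-free problems in the reference filtration is new.

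Section 2 describes the enlargement and Section 3 the control problem. The decomposition is proved in Section 4. Section 5 deals with infinite variation, and Section 6 with indifference pricing.

\section{Progressive enlargement of filtration with infinitely many random times}

Let $(\Omega,\Gc,\P)$ be a complete probability space and $\F=(\Fc_t)_{0\le t\le T}$ a filtration satisfying the usual conditions, with predictable $\sigma$-algebra $\Pc(\F)$. We assume that $L^1:=L^1(\Fc_T)$ is separable. Integrals of $L^1$-valued maps are Bochner integrals. Let $\eta$ be a $\sigma$-finite measure on a Borel set $E\subset\R^m$, and fix Borel sets $E_n\uparrow E$ with $\eta(E_n)<\infty$. We use the following notation.

\smallskip
\noindent - $\Nb$ is the standard Borel space of counting measures $h$ on $(0,T]\times E$ that are finite on each $(0,T]\times E_n$. We call them scenarios, and write $\emptyset$ for the zero measure. The restrictions of $h$ to $(0,t]\times E$, $(0,t)\times E$ and $(0,T]\times E_n$ are $h_t$, $h_{t-}$ and $h^n$.

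\noindent - $\Hb$ is the set of finite scenarios whose atoms $(\theta,e)$ have distinct times, and $\Hb_t=\{h\in\Hb:h=h_t\}$.

\noindent - $\Pi_t$ is the law of the Poisson measure on $(t,T]\times E$ with intensity $ds\,\eta(de)$, $\Pi_t^n$ is its image under $h\mapsto h^n$, and $\Pi=\Pi_0$. We refer to \cite{LP} for Poisson measures.
\smallskip

The default times $\tau_i$ and marks $\zeta_i$, which are not ordered, form a random scenario $\mu=\sum_i\delta_{\tau_i,\zeta_i}$. The global filtration $\G$ is the usual augmentation of $(\Fc_t\vee\sigma(\mu_t))_t$. Given a Borel subset $A$ of a Euclidean space, let $\Ac$ be the set of $A$-valued $\Pc(\F)\otimes\Bc(\Nb)$-measurable maps $\alpha$ such that $\alpha_t(h)=\alpha_t(h_{t-})$. We call them strategies.

\begin{Lemma}\label{pred}
Up to indistinguishability, the $A$-valued $\G$-predictable processes on $(0,T]$ are the processes $\alpha(\mu)$, $\alpha\in\Ac$.
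\end{Lemma}

\begin{proof}
The process $\mu_{t-}$ is $\G$-predictable, hence so is $\alpha(\mu)$. Conversely, up to evanescent sets, the predictable $\sigma$-algebra of $\G$ on $(0,T]$ is generated by the processes $1_B\,\varphi(\mu_r)1_{(r,T]}$, with $B\in\Fc_r$ and $\varphi$ Borel. These have the required form. The monotone class theorem applies, and values outside $A$ can be replaced by a fixed point of $A$.
\end{proof}

We shall not need the corresponding statement for optional processes, which fails in general \cite{Song}. Our density hypothesis is that, for an $\Fc_T\otimes\Bc(\Nb)$-measurable $\gamma\ge0$,
\[
\textbf{(DH)}\qquad\qquad \P[\mu\in dh\mid\Fc_T]=\gamma(h)\,\Pi(dh).
\]
The conditional density of $\mu_t$ given $\Fc_t$ is then $\gamma_t(h)=\int\E[\gamma(h+g)|\Fc_t]\,\Pi_t(dg)$, for $h=h_t$.

\begin{Remark}\label{remDH}
The density hypothesis of \cite{Pham} is a special case. There the reference measure on the marks can be replaced by an equivalent finite measure $\eta$, of mass $\lambda$. For a history $h$ of $k\le n$ defaults, $\gamma_t(h)=e^{\lambda t}\gamma_t^k$, where $\gamma^k$ is the survival density of \cite{Pham}, and $\gamma_t(h)=0$ for $k>n$. If instead $\eta(E)=\infty$, then (DH) forces the default times to be dense in $[0,T]$.
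\end{Remark}

Fix a Borel function $\ell:E\to[0,\infty)$ with $L:=\int\ell\,d\eta<\infty$, and define the weight
\[
w(h)=\prod_{(\theta,e)\in h}(1+\ell(e)),\qquad L_n=\int_{E_n}\ell\,d\eta .
\]
The exponential formula for Poisson measures gives
\begin{equation}\label{expo}
\int w(h+g)\,\Pi_t(dg)=w(h)e^{L(T-t)},\qquad \int w(h+g)\,\Pi^n_t(dg)=w(h)e^{L_n(T-t)} .
\end{equation}
In particular, the set $\Nb_w$ of scenarios with distinct times and finite weight has full $\Pi$-measure.

We finally recall some facts from \cite[Lemma 7.30, Propositions 7.47, 7.48 and 7.50]{BS}. A function $y$ on a standard Borel space is upper semianalytic (u.s.a.) if all the sets $\{y>a\}$ are analytic. Such functions are universally measurable. The class is stable under sums, pointwise limits, composition with Borel maps, multiplication by nonnegative Borel functions, and integration against Borel kernels. The supremum of a u.s.a.\ function over the sections of a Borel set is u.s.a., and, when it is finite, it has universally measurable $\eps$-maximizers.

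\section{Abstract stochastic control problem}

\subsection{Controls and gains}

Let $\Uc$ be the set of $A$-valued $\F$-predictable processes, identified when equal $dt\otimes d\P$-a.e. It is a standard Borel space for convergence in measure. A strategy defines a Borel map $h\mapsto\alpha(h)\in\Uc$. Conversely, any Borel map from a standard Borel space into $\Uc$ has a jointly measurable predictable version. We set
\[
\Uc(t,u)=\{v\in\Uc: v=u\text{ on }[0,t]\},\qquad \Ac(t,u)=\{\alpha\in\Ac:\alpha(\emptyset)\in\Uc(t,u)\}.
\]

Suppose that the control $u$ earns $R(h,u)$ in the scenario $h$. By (DH), the expected gain of the $\G$-predictable control $\alpha(\mu)$ is
\begin{equation}\label{gain}
\int\E\big[\Phi(h,\alpha(h))\big]\,\Pi(dh),
\end{equation}
with $\Phi(h,u)=\gamma(h)R(h,u)$. We therefore take as our datum a Borel map $\Phi:\Nb_w\times\Uc\to L^1$, the weighted gain, and make two assumptions.

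\medskip
\noindent{\bf (L)} \emph{Locality.} If $u=u'$ on $[0,r]$ and $B\in\Fc_r$, the pasted control $u''$, equal to $u$ on $B$ and to $u'$ on $B^c$, satisfies $\Phi(h,u'')=1_B\Phi(h,u)+1_{B^c}\Phi(h,u')$.

\smallskip
\noindent{\bf (S)} \emph{Summable influence.} There is $C$ such that, for all $u\in\Uc$ and $h'\le h$ in $\Nb_w$,
\[
\|\Phi(\emptyset,u)\|_1\le C,\qquad \|\Phi(h,u)-\Phi(h',u)\|_1\le C\big(w(h)-w(h')\big).
\]

Thus $\|\Phi(h,u)\|_1\le Cw(h)$, and adding a default with mark $e$ to $h$ changes the gain by at most $C\ell(e)w(h)$. When $\eta$ is finite, (S) holds with $\ell=1$ for every $\Phi$ that is bounded in $L^1$.

\begin{Remark}\label{remadm}
Action sets $A_k$ depending on the number of past defaults are obtained by inserting in $\Phi$ Borel maps from $A$ onto $A_k$. The formulation of \cite{Pham} also allows arbitrary separable sets of admissible controls, but some stability under pasting is needed there as well. If only two constant controls are admissible after a default, the after-default problem can choose between them according to the mark, which no admissible control can do. This is why we work with all of $\Uc$ and with (L).
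\end{Remark}

\subsection{Typical controlled state process}\label{typical}

Let $W$ be an $\F$-Brownian motion. In the scenario $h$, the state $X=X^{h,u}$ in $\R^d$ solves
\[
X_t=x+\int_0^tb_s(X_s,u_s,h_{s-})\,ds+\int_0^t\sigma_s(X_s,u_s,h_{s-})\,dW_s+\sum_{(\theta,e)\in h_t}c_\theta(X_{\theta-},u_\theta,e),
\]
with $\F$-predictable coefficients that are Borel in their other arguments. For a running gain $f$ and a terminal gain $G$, the expected gain is \eqref{gain} with
\begin{equation}\label{Phityp}
\Phi(h,u)=\int_0^Tf_s(X_s,u_s,h_{s-})\gamma_s(h_s)\,ds+G(X_T,h)\gamma_T(h).
\end{equation}
To give a meaning to $u_\theta$, identify $A$ with a Borel subset of $[0,1]$ and use the version $\lim_j j\int_{\theta-1/j}^\theta u_s\,ds$, replaced by a fixed point of $A$ when this limit does not exist in $A$. By Lebesgue's differentiation theorem and Mecke's formula, for $\Pi$-a.e.\ $h$ this version of $\alpha(h)$ coincides a.s.\ with $\alpha_\theta(h)$ at every atom of $h$. Solutions of stochastic equations depend measurably on parameters \cite{SY}, so $\Phi$ is Borel. Property (L) follows from the locality of stochastic integrals.

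Here is a sufficient condition for (S). Let $\rho:E\to[0,1]$ be $\eta$-integrable, and put $d_\rho(h,h')=\int\rho\,d|h-h'|$ and $|h|_\rho=d_\rho(h,\emptyset)$. Assume that $b,\sigma,f,G$ are bounded and uniformly Lipschitz in $(x,h)$, with $d_\rho$ as the distance between scenarios. Assume that $|c|$ and its Lipschitz constant in $x$ are at most $K\rho(e)$, that $\gamma(\emptyset)\in L^2$, and that
\[
\|\gamma(h)-\gamma(h')\|_2\le K\,d_\rho(h,h')\,e^{K|h|_\rho},\qquad h'\le h .
\]
The densities $\gamma_s$ then satisfy the same bound with another constant. Split $[0,T]$ into $O(1+|h|_\rho)$ short intervals, each with small $\rho$-mass in its interior. The usual $L^2$ estimate on each of them gives $\sup_t\|X^{h,u}_t-X^{h',u}_t\|_2\le K'd_\rho(h,h')e^{K'|h|_\rho}$. Hence
\[
\|\Phi(h,u)-\Phi(h',u)\|_1\le K''d_\rho(h,h')\,e^{K''|h|_\rho}.
\]
Adding the atoms of $h-h'$ one at a time, we obtain (S) with $1+\ell=e^{K''\rho}$.

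For $\rho=1\wedge|e|$, the integrability of $\rho$ says that the jumps have finite variation. An admissible density is
\[
\gamma(h)=\prod_{(\theta,e)\in h}\nu_\theta(e)\,\exp\Big(-\int_0^T\!\!\int_E(\nu_s(e)-1)\,\eta(de)\,ds\Big),\qquad \nu\ge0,\quad|\nu-1|\le K\rho .
\]
The intensity $\nu_s(e)$ need only be $\Fc_T$-measurable, so the defaults may carry information on the future of $\F$.

\subsection{Stochastic control problem}

Let $\Sc=\{(t,h,u):0\le t\le T,\ h\in\Hb_t,\ u\in\Uc\}$. For $(t,h,u)\in\Sc$ we define
\begin{equation}\label{defV}
J_t(h,\alpha)=\int\E\big[\Phi(h+g,\alpha(g))\,\big|\,\Fc_t\big]\,\Pi_t(dg),\qquad V_t(h,u)=\esssup_{\alpha\in\Ac(t,u)}J_t(h,\alpha).
\end{equation}
This is the weighted value at time $t$, after the history $h$ and the past control $u$. By (L) and Lemma \ref{pred}, the supremum of the expected gain over all $\G$-predictable controls is $\E[V_0(\emptyset,u)]$, which does not depend on $u$. We define $J^n$ and $V^n$ in the same way, with $\Pi_t^n$ in place of $\Pi_t$.

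\section{$\F$-decomposition of the stochastic control problem}

Let $\Wc$ be the class of universally measurable maps $Y:\Sc\to L^1$ with the following properties. The variable $Y_t(h,u)$ is $\Fc_t$-measurable and depends on $u$ only through its restriction to $[0,t]$. It satisfies the identity in (L) whenever $r\le t$. Finally, for some constant $K$,
\begin{equation}\label{class}
\|Y_t(h,u)\|_1\le Kw(h),\qquad \|Y_t(h+\delta_{t,e},u)-Y_t(h,u)\|_1\le K\ell(e)w(h),
\end{equation}
the second bound being required when $h$ has no atom at time $t$.

\begin{Theorem}\label{main}
Assume {\rm (DH)}, {\rm (L)} and {\rm (S)}. The value $V$ is the unique element of $\Wc$ such that, for all $(t,h,u)\in\Sc$,
\begin{equation}\label{system}
V_t(h,u)=\esssup_{v\in\Uc(t,u)}\E\Big[\Phi(h,v)+\int_t^T\!\!\int_E\big\{V_s(h+\delta_{s,e},v)-V_s(h,v)\big\}\eta(de)\,ds\,\Big|\,\Fc_t\Big].
\end{equation}
Moreover,
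\begin{equation}\label{rate}
\|V_t(h,u)-V^n_t(h,u)\|_1\le CTe^{LT}w(h)\int_{E\setminus E_n}\ell\,d\eta .
\end{equation}
\end{Theorem}

\begin{Remark}
For each $h$, equation \eqref{system} is a control problem under $(\P,\F)$ in which no further default occurs. For the gain \eqref{Phityp}, subtract from $V_t(h,u)$ the running gain accumulated on $[0,t]$. What remains depends on $u$ only through the current state $X_t^{h,u}$, and \eqref{system} becomes \eqref{intro}, evaluated at this random state.
\end{Remark}

\begin{Remark}
If $\lambda=\eta(E)<\infty$, the proof below shows that \eqref{system} is equivalent to
\[
V_t(h,u)=\esssup_{v\in\Uc(t,u)}\E\Big[e^{-\lambda(T-t)}\Phi(h,v)+\int_t^T\!\!\int_Ee^{-\lambda(s-t)}V_s(h+\delta_{s,e},v)\,\eta(de)\,ds\,\Big|\,\Fc_t\Big].
\]
By monotone convergence from $\Phi\wedge N$, this identity holds for every nonnegative local Borel $\Phi$, without (S). Take $\Phi$ of the form \eqref{Phityp}, let $t$ be the time of the last default in $h$, and multiply by $e^{-\lambda t}$. In view of Remark \ref{remDH}, we recover the backward induction of \cite[Theorem 4.1]{Pham}, with the admissible controls of Remark \ref{remadm}.
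\end{Remark}

The proof rests on two scalar lemmas. \emph{In these lemmas $\eta$ is finite, with mass $\lambda$}, and $\phi:\Hb\times\Uc\to\R$ is Borel with $|\phi|\le Cw$. They hold equally on any time interval $[t_0,T]$. Let $\Mc$ be the class of universally measurable functions $y(t,h,u)$ on $\Sc$ that are bounded by a multiple of $w(h)$ and depend on $u$ only through its restriction to $[0,t]$. Put
\begin{align*}
y^*(t,h,u)&=\sup_{\alpha\in\Ac(t,u)}\int\phi(h+g,\alpha(g))\,\Pi_t(dg),\\
Py(t,h,u)&=\sup_{v\in\Uc(t,u)}\Big\{e^{-\lambda(T-t)}\phi(h,v)+\int_t^T\!\!\int_Ee^{-\lambda(s-t)}y(s,h+\delta_{s,e},v)\,\eta(de)\,ds\Big\},\\
Iy(s,h,v)&=\int_E\big\{y(s,h+\delta_{s,e},v)-y(s,h,v)\big\}\,\eta(de).
\end{align*}
The last quantity is only used when $h$ has no atom at time $s$.

\begin{Lemma}\label{finite}
The function $y^*$ is u.s.a., jointly with any Borel parameter on which $\phi$ depends. It belongs to $\Mc$ and satisfies $y^*=Py^*$. If $y\in\Mc$ and $y\ge Py$ (resp.\ $y\le Py$), then $y\ge y^*$ (resp.\ $y\le y^*$).
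\end{Lemma}

\begin{proof}
Let $y_0=0$ and $y_{k+1}=Py_k$. These functions are u.s.a., jointly with the parameter, by the facts recalled in Section 2. We claim that
\begin{equation}\label{yk}
y_k(t,h,u)=\sup_{\alpha\in\Ac(t,u)}\int\phi(h+g,\alpha(g))\,1_{\{\#g<k\}}\,\Pi_t(dg),
\end{equation}
where $\#g$ is the number of atoms of $g$. Under $\Pi_t$, there is no atom with probability $e^{-\lambda(T-t)}$. Otherwise the first atom $(s,e)$ has the distribution $e^{-\lambda(s-t)}ds\,\eta(de)$, and given this atom the rest of the scenario has law $\Pi_s$. Since $\alpha(\emptyset)\in\Uc(t,u)$ and $\alpha(\delta_{s,e}+\cdot)\in\Ac(s,\alpha(\emptyset))$, the inequality $\ge$ in \eqref{yk} follows by induction on $k$.

For the converse, let $\pi_j$ be a universally measurable $\eps$-maximizer in the definition of $Py_j$. Let $g^{(i)}$ consist of the first $i$ atoms of $g$, the last one at time $\theta_i$. Define
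\[
u^0=\pi_{k-1}(t,h,u),\qquad u^i(g^{(i)})=\pi_{k-1-i}\big(\theta_i,\,h+g^{(i)},\,u^{i-1}(g^{(i-1)})\big),\quad 1\le i<k .
\]
At each step, modify $u^i$ on a $(d\theta\,\eta(de))^{\otimes i}$-null set so that it is Borel, and choose a jointly measurable predictable version. Let $\alpha$ use $u^0$ up to $\theta_1$, $u^i$ on $(\theta_i,\theta_{i+1}]$, and $u^{k-1}$ after $\theta_{k-1}$. Then $\alpha\in\Ac(t,u)$. Since $u^i=u^{i-1}$ on $[0,\theta_i]$, we have $\alpha(g)=u^i(g)$ for a.e.\ $g$ with $i<k$ atoms. Conditioning successively on the atoms shows that the integral in \eqref{yk} is at least $y_k-k\eps$. This proves \eqref{yk}.

It follows that $|y^*-y_k|\le Cw\sum_{j\ge k}((\lambda+L)T)^j/j!$. Hence $y^*$ is u.s.a., belongs to $\Mc$, and satisfies $y^*=Py^*$. If $y\ge Py$, then
\[
(y^*-y)(t,h,u)\le\sup_{v}\int_t^T\!\!\int_E(y^*-y)^+(s,h+\delta_{s,e},v)\,\eta(de)\,ds .
\]
Starting from $y^*-y\le Kw$ and iterating, we get $y^*-y\le Kw\,((\lambda+L)(T-t))^k/k!$ for all $k$. Thus $y^*\le y$. The case $y\le Py$ is symmetric.
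\end{proof}

Let $y,q\in\Mc$. For fixed $(h,v)$, and for $s$ not smaller than the last time in $h$, set
\[
D(s)=y(s,h,v)-\phi(h,v)-\int_s^Tq(r,h,v)\,dr .
\]
We call $y$ a \emph{supersolution with source $q$} if $D$ is nonnegative and nonincreasing for all $(h,v)$. We call it a \emph{solution with source $q$} if, on $\Sc$,
\[
y(t,h,u)=\sup_{v\in\Uc(t,u)}\Big\{\phi(h,v)+\int_t^Tq(s,h,v)\,ds\Big\}.
\]
A solution is a supersolution. Indeed, for $s\ge t$, the quantity $y(s,h,v)+\int_t^sq(r,h,v)\,dr$ is then the supremum of $\phi(h,v')+\int_t^Tq(r,h,v')\,dr$ over the set $\Uc(s,v)$, which contains $v$ and decreases with $s$.

The point of the next lemma is that its estimate does not involve $\lambda$.

\begin{Lemma}\label{stab}
{\rm (a)} $y^*$ is a solution with source $Iy^*$.

\noindent{\rm (b)} Let $(\bar w,\bar L)$ be either $(w,L)$ or $(1,0)$, and suppose that $|q-Iy|\le\eps\bar w$. If $y$ is a supersolution with source $q$, then $y\ge y^*-\eps Te^{\bar LT}\bar w$. If $y$ is a solution with source $q$, then $|y-y^*|\le\eps Te^{\bar LT}\bar w$.
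\end{Lemma}

\begin{proof}
Fix $(h,v)$ and $\kappa\in\R$. Integrating by parts the absolutely continuous function $y-D=\phi+\int_\cdot^Tq$, we find
\begin{equation}\label{ibp}
e^{-\kappa(T-t)}\phi+\int_t^Te^{-\kappa(s-t)}(q+\kappa y)(s)\,ds=y(t)-D(t)+\int_t^T\kappa e^{-\kappa(s-t)}D(s)\,ds .
\end{equation}
For a supersolution, $0\le D(s)\le D(t)$, so the right side lies between $y(t)-D(t)$ and $y(t)-e^{-\kappa(T-t)}D(t)$. The supremum of the left side over $v\in\Uc(t,u)$ is therefore at most $y(t,h,u)$. For a solution it equals $y(t,h,u)$, because $\inf_vD(t)=0$.

(a) By Lemma \ref{finite}, $e^{-\lambda t}y^*$ is a solution for the gain $e^{-\lambda T}\phi$, with source $e^{-\lambda s}(Iy^*+\lambda y^*)$. Apply the preceding observation to it with $\kappa=-\lambda$, and multiply by $e^{\lambda t}$.

(b) Take $\kappa=\lambda$, and note that $q+\lambda y$ differs from $\int_Ey(s,h+\delta_{s,e},v)\eta(de)$ by at most $\eps\bar w$. The function $\chi(t,h)=\eps\bar w(h)\int_t^Te^{\bar L(s-t)}ds$ satisfies
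\[
\chi(t,h)=\int_t^Te^{-\lambda(s-t)}\Big\{\int_E\chi(s,h+\delta_{s,e})\,\eta(de)+\eps\bar w(h)\Big\}ds ,
\]
since $\int_E\chi(s,h+\delta_{s,e})\eta(de)=(\lambda+\bar L)\chi(s,h)$. Hence $y+\chi\ge P(y+\chi)$ for a supersolution, and in addition $y-\chi\le P(y-\chi)$ for a solution. Lemma \ref{finite} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The measure $\eta$ is again $\sigma$-finite. We write $I_n$ for the operator $I$ built on $\eta|_{E_n}$, and $\eps_n=L-L_n$.

\smallskip
\noindent\emph{Step 1: estimates.} Two strategies of $\Ac(t,u)$ can be pasted after time $t$ along a set of $\Fc_t$. By (L), the family $J_t(h,\alpha)$ is then pasted in the same way, so it is directed upward. Consequently, for $\Fc_t$-measurable $Z$ with $0\le Z\le1$,
\begin{equation}\label{scalar}
\E[ZV_t(h,u)]=\sup_{\alpha\in\Ac(t,u)}\int\E\big[Z\Phi(h+g,\alpha(g))\big]\,\Pi_t(dg),
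\end{equation}
and likewise for $V^n$. If $J$ and $J'$ are two families with this pasting property, then $|J-J'|$ has it too, so that
\begin{equation}\label{diff}
\big\|\esssup_\alpha J(\alpha)-\esssup_\alpha J'(\alpha)\big\|_1\le\sup_\alpha\|J(\alpha)-J'(\alpha)\|_1 .
\end{equation}
By \eqref{diff}, (S) and \eqref{expo}, $V$ and all the $V^n$ satisfy \eqref{class} with $K=Ce^{LT}$.

Next, let $J'(\alpha)=\int\E[\Phi(h+g^n,\alpha(g))|\Fc_t]\,\Pi_t(dg)$. Under $\Pi_t$, the scenarios $g^n$ and $g'=g-g^n$ are independent, and $\alpha(g'+\cdot)\in\Ac(t,u)$ for each $g'$. Fubini's theorem gives $J'(\alpha)\le V^n_t(h,u)$. Using the strategies $g\mapsto\alpha(g^n)$, we see that $\esssup_\alpha J'(\alpha)=V_t^n(h,u)$. By (S) and \eqref{expo},
\[
\|J_t(h,\alpha)-J'(\alpha)\|_1\le Cw(h)\big(e^{L(T-t)}-e^{L_n(T-t)}\big),
\]
and \eqref{diff} yields \eqref{rate}.

\smallskip
\noindent\emph{Step 2: $V\in\Wc$.} Apply Lemma \ref{finite} to $\eta|_{E_n}$ and $\phi=\E[Z\Phi]$, with $Z\in\{0\le Z\le1\}\subset L^1$ as a parameter. For a fixed such $Z$, the map $t\mapsto\E[Z|\Fc_t]$ is Borel. So \eqref{scalar} shows that $(t,h,u)\mapsto\E[ZV^n_t(h,u)]$ is universally measurable. As $L^1$ is separable, $V^n$ is universally measurable, and so is $V$ by \eqref{rate}.

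To check locality, let $u,u',u''$ and $B\in\Fc_r$ be as in (L), with $r\le t$. A strategy in $\Ac(t,u)$, replaced by $u'$ on $B^c$, becomes an element of $\Ac(t,u'')$. A strategy in $\Ac(t,u'')$, replaced by $u$ on $B^c$, becomes an element of $\Ac(t,u)$. Neither operation changes $J_t$ on $B$. Hence $V_t(h,u'')=V_t(h,u)$ on $B$, and the same argument applies on $B^c$.

\smallskip
\noindent\emph{Step 3: $V$ solves \eqref{system}.} Fix $t$ and $B\in\Fc_t$. Put $\phi=\E[1_B\Phi]$ and, for $s\ge t$, $y^n(s,\cdot)=\E[1_BV^n_s]$ and $y(s,\cdot)=\E[1_BV_s]$. By \eqref{scalar}, $y^n$ is the function $y^*$ associated with $\eta|_{E_n}$. By Lemma \ref{stab}(a), it is a solution with source $I_ny^n$. The bounds \eqref{class} and \eqref{rate} give, with $K'$ independent of $n$,
\[
|I_ny^n-Iy|(s,h,v)\le K'w(h)\Big(\eps_n+\int_E\min\big\{\ell,\ \eps_n(2+\ell)\big\}\,d\eta\Big).
\]
The right side does not depend on $(s,v)$, and tends to $0$ by dominated convergence. Thus $y$ is a solution with source $Iy$. By the locality of $\Phi$ and $V$, the conditional expectations in \eqref{system} form an upward directed family. So the two sides of \eqref{system} have the same integral over $B$. Since $B\in\Fc_t$ is arbitrary, they are equal.

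\smallskip
\noindent\emph{Step 4: uniqueness.} Let $Y\in\Wc$ solve \eqref{system}, and put $z(s,\cdot)=\E[1_BY_s]$ for $s\ge t$. By the same directedness, $z$ is a solution with source $q=Iz$. By \eqref{class}, $|q-I_nz|\le K\eps_nw$. Lemma \ref{stab}(b), applied to $\eta|_{E_n}$, gives $|z-y^n|\le K\eps_nTe^{LT}w$. Letting $n\to\infty$, we obtain $\E[1_BY_t]=\E[1_BV_t]$ for all $B\in\Fc_t$. Hence $Y=V$.
\end{proof}

The integrability of the influence is necessary, even in the absence of control.

\begin{Proposition}\label{sharp}
Let $\rho:E\to[0,1]$ be Borel. Consider the deterministic uncontrolled gains $\Phi:\Nb\to[0,1]$ that are Borel, satisfy $|\Phi(h)-\Phi(h')|\le d_\rho(h,h')$, and satisfy $\Phi(h^n)\to\Phi(h)$. The value solves \eqref{system} for every such $\Phi$ if and only if $\int\rho\,d\eta<\infty$.
\end{Proposition}

\begin{proof}
If $\rho$ is integrable, (S) holds with $\ell=\rho$, because $w(h)-w(h')\ge d_\rho(h,h')$ for $h'\le h$. Otherwise take $\Phi(h)=1\wedge|h|_\rho$. For $t<T$,
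\[
\int e^{-|g|_\rho}\,\Pi_t(dg)=\exp\Big(-(T-t)\int(1-e^{-\rho})\,d\eta\Big)=0 .
\]
Hence $|g|_\rho=\infty$ a.s., and $V_t(h)=1$ for all $t<T$ and $h\in\Hb_t$. At $(t,h)=(0,\emptyset)$, equation \eqref{system} reads $1=0$.
\end{proof}

\section{The case of jumps with infinite variation}

Beyond the threshold of Proposition \ref{sharp}, the small jumps have to be compensated. In this section $\gamma=1$, so that $\mu$ is a Poisson measure independent of $\Fc_T$, and $\tilde\mu=\mu-ds\,\eta(de)$. The state follows
\begin{equation}\label{sde}
dX_s=b_s(X_s,\alpha_s)\,ds+\sigma_s(X_s,\alpha_s)\,dW_s+\int_Ec_s(X_{s-},\alpha_s,e)\,\tilde\mu(ds,de),\qquad X_t=\xi\in L^2(\Fc_t),
\end{equation}
and
\[
V_t(\xi)=\esssup_{\alpha\ \G\text{-predictable}}\E\Big[\int_t^Tf_s(X_s,\alpha_s)\,ds+G(X_T)\,\Big|\,\Fc_t\Big].
\]
The coefficients are $\F$-predictable and Borel in $(x,a,e)$, and $G$ is $\Fc_T\otimes\Bc(\R^d)$-measurable. We assume that $b,\sigma,f,G$ are $K$-Lipschitz in $x$, and that $b$, $\sigma$, $f(0,\cdot)$ and $G(0)$ are bounded. We also assume that $|c|$ and its Lipschitz constant in $x$ are at most $\rho(e)$, where now only
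\[
\int_E\rho^2\,d\eta<\infty .
\]
This puts no restriction on the activity of the small jumps. No nondegeneracy is required.

A \emph{field} is a jointly measurable map $Y_t(\omega,x)$ that is $\Fc_t\otimes\Bc(\R^d)$-measurable for each $t$. It is \emph{smooth} if it is $C^1$ in $x$, and if $Y_t(0)$, $\nabla Y$ and the Lipschitz constant of $\nabla Y$ in $x$ are bounded. We write $[\nabla Y]$ for a bound on this Lipschitz constant. For a smooth field, set
\[
\Ic_s^aY(x)=\int_E\big\{Y_s(x+c_s(x,a,e))-Y_s(x)-\nabla Y_s(x)\cdot c_s(x,a,e)\big\}\,\eta(de).
\]
For $u\in\Uc$, let $\bar X$ be the diffusion obtained from \eqref{sde} with $c=0$ and control $u$. For $t\le r$, define the jump-free $\F$-control problem
\[
\Tc_{t,r}[Y](\xi)=\esssup_{u\in\Uc}\E\Big[\int_t^r\big\{f_s(\bar X_s,u_s)+\Ic_s^{u_s}Y(\bar X_s)\big\}ds+Y_r(\bar X_r)\,\Big|\,\Fc_t\Big].
\]
A smooth field $Y$ is a \emph{supersolution} if $Y_T\ge G$ and $Y_t(\xi)\ge\Tc_{t,r}[Y](\xi)$ for all $t\le r$ and $\xi$. It is a \emph{solution} if $Y_T=G$ and $Y_t(\xi)=\Tc_{t,T}[Y](\xi)$ for all $t$ and $\xi$.

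\begin{Theorem}\label{levy}
{\rm (i)} Every smooth supersolution dominates $V$. For every $\eps>0$, there is a smooth supersolution $Y$ with $Y\le V+\eps$.

\noindent{\rm (ii)} Every smooth solution coincides with $V$.

\noindent{\rm (iii)} Suppose that $A$ is convex, and that $b,\sigma,c$ are independent of $x$ and affine in $a$. Suppose that $f$ is concave in $(x,a)$, that $G$ is concave, and that $\nabla_xf$ and $\nabla G$ exist and are $K$-Lipschitz in $x$. Then $V$ is given by a smooth field, which is the unique smooth solution.
\end{Theorem}

\begin{proof}
Constants $C$ do not depend on $n$.

\smallskip
\noindent\emph{Step 1: finite-activity models with the same jump-free dynamics.} Truncating $\eta$ would add a drift to $\bar X$. We avoid this by letting an auxiliary mark $*$ carry the compensator. Put
\[
\eps_n=\frac1n+\int_{E\setminus E_n}\rho^2d\eta,\qquad \kappa_n=n\Big(1+\int_{E_n}\rho\,d\eta\Big)^2,\qquad \eta_n=\eta|_{E_n}+\kappa_n\delta_* .
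\]
Let $c^n=c$ on $E_n$ and $c^n(\cdot,*)=-\kappa_n^{-1}\int_{E_n}c\,d\eta$, and let $\rho_n$ be the corresponding bound on $c^n$. Then
\[
\int c^n\,d\eta_n=0,\qquad \kappa_n\rho_n(*)^2\le1/n .
\]
The $n$-th model is \eqref{sde} with $(c^n,\eta_n)$ in place of $(c,\eta)$, and $V^n$ now denotes its value. Its compensator vanishes, so between jumps its state evolves like $\bar X$. The associated operator is
\[
\Ic_s^{n,a}Y(x)=\int\{Y_s(x+c_s^n(x,a,e))-Y_s(x)\}\,\eta_n(de).
\]
Since $\int c^nd\eta_n=0$, Taylor's formula gives, for smooth $Y$,
\begin{equation}\label{taylor}
|\Ic^{n,a}_sY-\Ic^a_sY|\le\tfrac12[\nabla Y]\,\eps_n .
\end{equation}

Realize both models on a space carrying an additional independent Poisson process of rate $\kappa_n$. By Fubini's theorem, a value is unchanged if the controls may observe independent noise that does not enter the dynamics. Under a common control, the two state equations differ by martingale terms of conditional variance at most $T\eps_n$. The standard $L^2$ estimates therefore give
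\begin{equation}\label{est}
|V_t^n(\xi)-V_t(\xi)|\le C\sqrt{\eps_n},\qquad |V^n_t(\xi)-V^n_t(\xi')|\le C|\xi-\xi'|,\qquad |V_t^n(0)|\le C .
\end{equation}
Comparing the states started from $(t,x)$ and from $(r,x)$ under a common control, and using directedness, we also get
\[
|V^n_t(x)-\E[V_r^n(x)|\Fc_t]|\le C(1+|x|)\sqrt{r-t},\qquad t\le r.
\]
Take for $r$ the first point to the right of $t$ in finer and finer grids. This exhibits $V^n_\cdot(x)$ as a limit of jointly measurable adapted processes. Doing so for rational $x$ and extending by \eqref{est}, we obtain a Lipschitz field whose value at $(t,\xi)$ is $V^n_t(\xi)$. The same then holds for $V$.

\smallskip
\noindent\emph{Step 2: comparison.} Fix $n$, $t$, $\xi$ and $B\in\Fc_t$, and work on $[t,T]$. Let $X^{h,u}$ be the state of the $n$-th model in the finite scenario $h$, started from $(t,\xi)$, with the conventions of Section \ref{typical}. To a Lipschitz field $Y$ we associate
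\[
y(s,h,u)=\E\Big[1_B\Big(\int_t^sf_r(X^{h,u}_r,u_r)\,dr+Y_s(X_s^{h,u})\Big)\Big].
\]
Define $\phi$ by the same formula with $s=T$ and $G$ in place of $Y_T$. These functions are bounded by a multiple of $1+\int\rho_n\,dh$. Hence Lemmas \ref{finite} and \ref{stab} apply to $\eta_n$, with $\ell=\rho_n$, and
\[
Iy(s,h,u)=\E\big[1_B\,\Ic_s^{n,u_s}Y(X_s^{h,u})\big].
\]
By the flow property and directedness, the function associated with the field $V^n$ is $y^*$. Lemma \ref{stab}(a) with $h=\emptyset$, and the arbitrariness of $B$, show the following.
\begin{equation}\label{Vn}
\text{$V^n$ satisfies the solution and supersolution relations with $\Ic^n$ in place of $\Ic$.}
\end{equation}

Now let $Y$ be a smooth supersolution (resp.\ solution). After the last atom of $h$, $X^{h,u}$ is a jump-free diffusion. So $y$ is a supersolution (resp.\ solution) with source $q=\E[1_B\Ic_s^{u_s}Y(X^{h,u}_s)]$. By \eqref{taylor} and Lemma \ref{stab}(b) with $\bar w=1$,
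\[
\E[1_BY_t(\xi)]\ge\E[1_BV^n_t(\xi)]-\tfrac12T[\nabla Y]\eps_n ,
\]
with the corresponding two-sided bound for a solution. Letting $n\to\infty$ proves (ii) and the first assertion of (i).

\smallskip
\noindent\emph{Step 3: construction of supersolutions.} Let $\beta=\sqrt{\eps_n}$. Following \cite{Kry}, enlarge the actions of the $n$-th model to pairs $(a,z)$ with $|z|\le\beta$. Evaluate $b,\sigma,c^n,f$ at $(x+z,a)$, and replace $G$ by $G+K\beta$. Steps 1 and 2 apply to the value $U$ of this problem. It is a $C$-Lipschitz field, and $|U-V^n|\le C\beta$ by the $L^2$ estimates.

For constant $z$, the process $\bar X-z$ is the jump-free state of the enlarged problem under the control $(u,z)$. By \eqref{Vn} for $U$, the field $U(\cdot-z)$ satisfies the supersolution inequalities of the original $n$-th model. Also $U_T(\cdot-z)\ge G$. For a fixed control $u$, these inequalities are preserved by averaging the field. They thus hold for the convolution $\bar U$ of $U$ with a mollifier supported in $\{|z|\le\beta\}$.

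The field $\bar U$ is smooth, with $[\nabla\bar U]\le C/\beta$. By \eqref{taylor}, $|\Ic^n\bar U-\Ic\bar U|\le C\beta$. Hence $Y_t=\bar U_t+C\beta(T-t)$ is a smooth supersolution, and $Y\le V+C'\beta$ by \eqref{est}. This completes the proof of (i).

\smallskip
\noindent\emph{Step 4: the concave case.} The state of the $n$-th model is affine in $(x,\alpha)$, so $V^n_t$ is concave. For a fixed control, the gain plus $\frac12K(1+T)|x|^2$ is convex in $x$, and the supremum inherits this property. Therefore $V^n$ has a smooth version with $[\nabla V^n]\le K(1+T)$.

Together with \eqref{est}, this shows that $V$ has a smooth version and that $\nabla V^n\to\nabla V$ uniformly. The integrand of $\Ic(V^n-V)$ is bounded by
\[
\min\{C\rho^2,\ 2\rho\,\|\nabla V^n-\nabla V\|_\infty\}.
\]
By dominated convergence and \eqref{taylor}, $\Ic^nV^n\to\Ic V$ uniformly. We can thus pass to the limit in \eqref{Vn}, which proves (iii).
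\end{proof}

\section{Application to indifference pricing}

We consider a version with infinitely many defaults of the pricing problem in \cite[Section 6.1]{Pham}. Let $\F$ be generated by a real Brownian motion $W$. Let $E\subset(-1,1]$ with $\int|e|\,\eta(de)<\infty$, and write $|h|=\int|e|\,dh$. Each default causes a relative jump $e$ in a stock whose drift $b$ and volatility $\sigma$ are bounded and $\F$-predictable. The amount invested in the stock lies in a compact set $A\subset\R$, and the wealth is
\[
X^{h,u}_t=x+\int_0^tu_s(b_s\,ds+\sigma_s\,dW_s)+\sum_{(\theta,e)\in h_t}u_\theta\,e .
\]
An agent with utility $-e^{-px}$, $p>0$, delivers a claim $H(\mu)$ at time $T$. Put $\Xi(h)=\gamma(h)e^{pH(h)}$, so that $\Phi(h,u)=-\Xi(h)e^{-pX_T^{h,u}}$. We assume that $\Xi>0$, that $\Xi(\emptyset)$ is bounded, and that for some $K>0$
\begin{equation}\label{Xi}
|\ln\Xi(h)-\ln\Xi(h')|\le K|h-h'|,\qquad h'\le h .
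\end{equation}
Consider the following system, where $h\in\Hb$ and $t$ runs from the last time in $h$ to $T$:
\begin{align}
Y_t(h)&=\Xi(h)+\int_t^T\min_{a\in A}\Big\{\big(\tfrac12p^2a^2\sigma_s^2-pab_s\big)Y_s(h)-pa\sigma_sZ_s(h)+Q_s(h,a)\Big\}ds-\int_t^TZ_s(h)\,dW_s,\nonumber\\
Q_s(h,a)&=\int_E\big\{e^{-pae}\,Y_s(h+\delta_{s,e})-Y_s(h)\big\}\,\eta(de).\label{bsde}
\end{align}
We look for solutions such that $Z(h)$ is square-integrable, $(t,h)\mapsto Y_t(h)\in L^1$ is universally measurable and, for some constant $C$,
\begin{equation}\label{bounds}
|Y_t(h)|\le Ce^{K|h|},\qquad |Y_t(h+\delta_{t,e})-Y_t(h)|\le C|e|\,e^{K|h|}\quad\text{a.s.}
\end{equation}
For fixed $h$, the process $Q(h,a)$ is then bounded and Lipschitz in $a$, and we use a predictable version of it.

\begin{Proposition}
The system \eqref{bsde} of Brownian BSDEs has a unique solution in this class. The maximal expected utility is $-e^{-px}Y_0(\emptyset)$.
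\end{Proposition}

\begin{proof}
Let $K_1=K+p\max_A|a|$ and $1+\ell(e)=e^{K_1|e|}$. By \eqref{Xi},
\[
|\Phi(h,u)-\Phi(h',u)|\le\|\Xi(\emptyset)\|_\infty\big(w(h)-w(h')\big)e^{-pX_T^{\emptyset,u}},\qquad h'\le h .
\]
So (S) holds, and Theorem \ref{main} applies. As the wealth is additive, \eqref{defV} gives $V_t(h,u)=-e^{-pX_t^{h,u}}Y_t(h)$, with $Y$ independent of $u$. The bounds \eqref{bounds} follow from \eqref{Xi} and \eqref{expo}. Conversely, any adapted, universally measurable $Y$ satisfying \eqref{bounds} defines an element of $\Wc$ by the same formula. For such an element, \eqref{system} is equivalent to
\[
Y_t(h)=\essinf_{v\in\Uc}\E\Big[\Xi(h)e^{-p(X_T^{h,v}-X_t^{h,v})}+\int_t^Te^{-p(X_s^{h,v}-X_t^{h,v})}Q_s(h,v_s)\,ds\,\Big|\,\Fc_t\Big].
\]
Regard $Q$ as given. For each $v$, the conditional expectation solves the linear BSDE whose generator is the expression in braces in the first line of \eqref{bsde}, taken at $a=v_s$. These generators are uniformly Lipschitz and continuous in $a$, so their minimum has a measurable minimizer. By the comparison theorem \cite{EPQ}, the essential infimum is the solution of the BSDE with the minimal generator. Thus \eqref{system} is equivalent to \eqref{bsde}, and Theorem \ref{main} gives existence and uniqueness.
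\end{proof}

Suppose that the assumptions also hold for $H=0$, and let $Y^0$ be the corresponding solution. The indifference price of the claim is then
\[
\frac1p\ln\frac{Y_0(\emptyset)}{Y_0^0(\emptyset)} .
\]
No equation in \eqref{bsde} contains a stochastic integral with respect to the defaults, even when infinitely many of them occur in every time interval.

\end{document}
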